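\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ibin}{\mathtt I_{\mathrm{bin}}}
\newcommand{\Ilead}{\mathtt I_{\mathrm{leader}}}

\title{A Switching Argument for Local Coordination\\ and Graph Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each vertex of a finite graph computes an unbiased sign from the independent random sources available to it, aiming to agree with its neighbors. Peretz and Kraizberg proved that if this can be done at cost $\varepsilon$, then cost at most $2h(\varepsilon/2)$ can be reached with every vertex copying a single source, its leader. Here $h$ is the binary entropy function. Their proof constructs random leaders by means of a grand coupling theorem.

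We give a short, self-contained proof that uses no coupling and no random leaders. An optimal choice of leaders cannot be improved by switching a set of vertices to a common source. This observation and the chain rule for entropy give the theorem.

In a separate section we use the same observation to prove a bound of order $\varepsilon\sqrt{\log(1/\varepsilon)}$, which matches the lower bound of Peretz and Kraizberg.
\end{abstract}

\section{Introduction}

Suppose that the vertices of a network must each choose one of two symmetric actions, and that a cost is paid whenever two neighbors choose differently. There is no global coin. Each vertex sees some of a collection of independent random sources, for instance those within distance $r$ of it, and may compute its action from them in any way that leaves the action unbiased. The simplest option is for each vertex to pick one visible source as its leader and copy that source's coin. One would like to know how much is lost by allowing only this option.

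Hutchcroft, Rospuskova, and Tamuz~\cite{HRT} (HRT) showed that the loss is at most a square root: if some protocol has cost $\varepsilon$, then leaders achieve cost $\sqrt{8\varepsilon}$. In geometric terms, good local coordination is possible only on amenable graphs. Peretz and Kraizberg~\cite{PK} (PK) improved this, for binary actions, to
\[
\Ilead\le 2h\!\left(\tfrac12\Ibin\right),
\qquad h(p)=-p\log_2p-(1-p)\log_2(1-p),
\]
where $\Ibin$ and $\Ilead$ are the optimal costs of general binary protocols and of leader protocols.

Both papers convert the given protocol into a choice of leaders. They attach to each vertex a probability measure on the sources and estimate the total variation distance between neighboring measures. They then invoke the grand coupling theorem~\cite{KT,AS} to sample from all these measures at once, and finally select a good sample. We show that the conversion can be dropped. Our proof of the PK theorem, with the same constant and in the same generality, is contained in Section~\ref{sec:entropy}. It takes from the literature only the basic properties of Shannon entropy and Jensen's inequality.

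\paragraph{The switching argument.}
Start with the best choice of leaders, and call an edge cut if its endpoints have different leaders. If all the vertices of a set $S$ see a common source, they could all switch to it. Since this cannot help,
\[
\#\{\text{cut edges with an endpoint in }S\}\ \le\ \#\{\text{edges leaving }S\}.
\]
Now reveal the sources of an arbitrary protocol one at a time. Take for $S$ the set of vertices whose action loses more than $t$ bits of entropy at a given step. Integrating over $t$ and adding up the steps proves the theorem.

\paragraph{Origin of the ingredients.}
The entropy drops are the quantities that PK use, and the facts we need about them are those behind \cite[Lemma~4.1]{PK}. They appear earlier in the work of Cs\'oka, Harangi, and Vir\'ag~\cite{CHV}, who combine them with level sets to prove entropy inequalities under a uniform expansion hypothesis. The switch is the expansion move of Boykov, Veksler, and Zabih~\cite{BVZ}. Lang, Sontag, and Vijayaraghavan~\cite{LSV} analyze such moves against fractional labelings by thresholding, in the manner of Kleinberg and Tardos~\cite{KT}, and Lemma~\ref{lem:switch} below is an inequality of that kind. Our contribution to the proof is to connect these two lines of work. In every graph, the edges cut by the best leaders supply a weighted expansion inequality, and this is all that the entropy computation needs.

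\paragraph{Further results.}
PK also constructed graphs in which $\Ilead$ is at least a constant times $\Ibin\sqrt{\log(1/\Ibin)}$, and suggested that their upper bound might be the sharp one. Section~\ref{sec:sharp} shows that their lower bound gives the true order. That section applies the switching argument to sets defined by a stopping rule. It is not needed for the proof of the entropy bound.

\section{The model}

We use the definitions of~\cite{PK}. Let $G=(N,E)$ be a finite simple graph with at least one edge, whose vertices are called players, and let $K=\{1,\dots,k\}$ be a set of sources. An \emph{information skeleton} $\mathfrak S=(N,K,B)$ specifies the nonempty set $B(i)\subseteq K$ of sources that player $i$ sees. The distance-$r$ model of HRT is the case where $K=N$ and $B(i)$ is the ball of radius $r$ about $i$.

A \emph{binary profile} $\pi$ consists of independent random variables $(Z_s)_{s\in K}$, with arbitrary distributions, and unbiased $\{\pm1\}$-valued variables $(X_i)_{i\in N}$, where $X_i$ is a measurable function of $(Z_s)_{s\in B(i)}$. Writing $p_{ij}:=\Prob(X_i\ne X_j)$, its cost is
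\begin{equation}\label{eq:cost}
\mathtt C(G,\pi):=\frac1{|E|}\sum_{ij\in E}\bigl(1-\Cov(X_i,X_j)\bigr)=\frac2{|E|}\sum_{ij\in E}p_{ij}.
\end{equation}
It is a \emph{leader profile} if all the covariances $\Cov(X_i,X_j)$ lie in $\{0,1\}$. The infimum of the cost over binary profiles is denoted by $\Ibin(G,\mathfrak S)$, and the infimum over leader profiles by $\Ilead(G,\mathfrak S)$.

\begin{definition}
A \emph{leader assignment} is a map $\ell\colon N\to K$ with $\ell(i)\in B(i)$ for all $i$. It \emph{cuts} the edge $ij$ if $\ell(i)\ne\ell(j)$.
\end{definition}

Suppose that $\ell$ cuts the set of edges $F$. Taking the $Z_s$ to be fair signs and $X_i=Z_{\ell(i)}$ gives a leader profile of cost $|F|/|E|$, so
\begin{equation}\label{eq:assignment}
\Ilead(G,\mathfrak S)\le |F|/|E|.
\end{equation}
The fibers of $\ell$ partition the players into communities that each see a common source, with $|F|$ edges between communities. In the terminology of~\cite{PK}, $G$ is then $(|F|/|E|,\mathfrak S)$-amenable.

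\section{Bounds on the amenability parameter}

Our main purpose is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem~3.2]{PK}}]\label{thm:entropy}
Every graph $G$ and information skeleton $\mathfrak S$ satisfy
\[
\Ilead(G,\mathfrak S)\le 2h\!\left(\tfrac12\Ibin(G,\mathfrak S)\right).
\]
\end{theorem}

\noindent\textbf{Proof overview.}
Optimality of a leader assignment gives one inequality for each source (Lemma~\ref{lem:switch}). We evaluate it at the entropy that the source removes from each output, and sum over the sources.$\ \square$

\medskip

The second result determines the correct order of the loss for small costs.

\begin{theorem}\label{thm:sharp}
For every graph $G$ and information skeleton $\mathfrak S$, with $\varepsilon=\Ibin(G,\mathfrak S)$,
\[
\Ilead(G,\mathfrak S)\le 17\,\varepsilon\sqrt{\ln(4/\varepsilon)},
\]
where the right-hand side is read as $0$ when $\varepsilon=0$.
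\end{theorem}

\begin{remark}
By \cite[Theorem~3.4]{PK}, for each fixed $r$ and all large $m$ there is a graph with $\Ibin=O(2^{-m})$ and $\Ilead=\Omega(\sqrt m\,2^{-m})$ in the distance-$r$ model. Hence Theorem~\ref{thm:sharp} is optimal up to its constant. Because of that constant, Theorem~\ref{thm:entropy} is the stronger bound unless $\varepsilon$ is very small.
\end{remark}

\noindent\textbf{Proof overview.}
As the sources are revealed, each player stops with probability equal to the squared effect of the current source on its expected output. Every player stops with probability at least $1/3$. The probability that two players stop at different times is the correlation of $X_i-X_j$ with a sub-Gaussian variable, and this produces the square root of the logarithm. We then apply Lemma~\ref{lem:switch} to the players who stop at each source.$\ \square$

\section{Proof of Theorem~\ref{thm:entropy}}\label{sec:entropy}

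Fix a leader assignment that cuts as few edges as possible, and let $F$ be the set of edges it cuts.

\begin{lemma}\label{lem:switch}
Let $s\in K$, and let $(a_i)_{i\in N}$ be nonnegative numbers with $a_i=0$ whenever $s\notin B(i)$. Then
\[
\sum_{ij\in F}\max(a_i,a_j)\le\sum_{ij\in E}|a_i-a_j|.
\]
\end{lemma}

\begin{proof}
For $t>0$, all players in $S=\{i:a_i>t\}$ see $s$. Switch their leaders to $s$. An edge that is now cut either belongs to $F$ and has no endpoint in $S$, or has exactly one endpoint in $S$. At least $|F|$ edges are still cut, so
\[
\#\{ij\in F:\ t<\max(a_i,a_j)\}\le\#\{ij\in E:\ \min(a_i,a_j)\le t<\max(a_i,a_j)\}.
\]
Integrate over $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $\pi$ be a binary profile, and let $H$ denote entropy in bits. For $Y=X_i$ or $Y=(X_i,X_j)$, put
\[
g_s(Y):=H(Y\mid Z_{<s})-H(Y\mid Z_{\le s})\ge0.
\]
These numbers telescope: $\sum_s g_s(Y)=H(Y)$. If $s\notin B(i)$, then $Z_s$ is independent of $(X_i,Z_{<s})$, so $g_s(X_i)=0$. By the chain rule,
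\[
g_s(X_i,X_j)-g_s(X_i)=H(X_j\mid X_i,Z_{<s})-H(X_j\mid X_i,Z_{\le s})\ge0,
\]
and likewise with $i$ and $j$ exchanged. Therefore $m_{ij}:=\sum_s\max\bigl(g_s(X_i),g_s(X_j)\bigr)$ satisfies
\[
1=H(X_i)\le m_{ij}\le H(X_i,X_j)\le H(X_i)+H(X_i\cdot X_j)=1+h(p_{ij}).
\]
Apply Lemma~\ref{lem:switch} with $a_i=g_s(X_i)$ and sum over $s$. Since $|a-b|=2\max(a,b)-a-b$, we get
\[
|F|\le\sum_{ij\in F}m_{ij}\le\sum_{ij\in E}(2m_{ij}-2)\le2\sum_{ij\in E}h(p_{ij})\le2|E|\,h\!\left(\tfrac12\mathtt C(G,\pi)\right),
\]
the last step by concavity of $h$ and~\eqref{eq:cost}. Let $\mathtt C(G,\pi)$ tend to $\Ibin(G,\mathfrak S)$. The theorem follows from~\eqref{eq:assignment} and the continuity of $h$.
\end{proof}

\begin{remark}
The proof uses only that no single switch improves the assignment. Starting from any assignment, at most $|E|$ improving switches therefore lead to one that meets the bound. No knowledge of a good binary profile is needed to find it.
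\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We keep the set $F$ from Section~\ref{sec:entropy} and fix a binary profile $\pi$. As in \cite[Section~6]{PK}, we express a sum of absolute values through a martingale transform. The additional step is to stop the martingale, following the classical method of stopping when the square function becomes large~\cite{BG}, so that Azuma's exponential estimate~\cite{Azuma} applies.

We begin with a standard symmetrization. For each source $s$, take two copies $Z_s^+,Z_s^-$ of $Z_s$, a fair sign $\xi_s$, and a uniform variable $U_s\in[0,1]$, all independent. Realize the profile with $Z_s:=Z_s^{\xi_s}$, which leaves its law unchanged. Let $\mathcal F_s$ be generated by all these variables with index at most $s$, and let $\mathcal G_s$ be generated by $\mathcal F_{s-1}$ and $Z_s^\pm$.

For a player $i$, consider the martingale $M^i_s:=\Ex[X_i\mid\mathcal F_s]$, which runs from $M_0^i=0$ to $M_k^i=X_i$. It has the form $M_s^i=f_s^i(Z_{<s},Z_s)$, where $f_s^i$ is obtained from the function defining $X_i$ by integrating out the sources after $s$. Define
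\[
x_s^i:=\tfrac12\bigl(f_s^i(Z_{<s},Z_s^+)-f_s^i(Z_{<s},Z_s^-)\bigr)\in[-1,1],
\qquad
\tau_i:=\min\{s:U_s<(x_s^i)^2\},
\]
with $\tau_i=\infty$ if there is no such $s$. If $s\notin B(i)$, then $x_s^i=0$ and so $\tau_i\ne s$. The variable $x_s^i$ is $\mathcal G_s$-measurable, does not involve any of the $U_t$, and satisfies
\begin{equation}\label{eq:x}
\Ex[X_i\xi_s\mid\mathcal G_s]=x_s^i,
\qquad
\Ex\bigl[(x_s^i)^2\mid\mathcal F_{s-1}\bigr]=\tfrac12\,\Ex\bigl[(M_s^i-M_{s-1}^i)^2\mid\mathcal F_{s-1}\bigr].
\end{equation}
For the first identity, replace $X_i$ by $M_s^i$ and average over $\xi_s$. For the second, note that given $\mathcal F_{s-1}$, the two terms in the definition of $x_s^i$ are independent copies of $M_s^i$.

\begin{lemma}\label{lem:stop}
Every player $i$ satisfies $\Prob(\tau_i<\infty)\ge1/3$.
\end{lemma}

\begin{proof}
We omit the index $i$. Since $\{\tau\ge s\}\in\mathcal F_{s-1}$, the second identity in~\eqref{eq:x} and the orthogonality of martingale increments give
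\[
\Prob(\tau<\infty)=\sum_s\Ex\bigl[\mathbf 1_{\{\tau\ge s\}}x_s^2\bigr]
=\tfrac12\sum_s\Ex\bigl[\mathbf 1_{\{\tau\ge s\}}(M_s-M_{s-1})^2\bigr]
=\tfrac12\,\Ex\bigl[M_{\min(\tau,k)}^2\bigr].
\]
As $M_k^2=1$, the right-hand side is at least $\frac12\Prob(\tau=\infty)$, and the claim follows.
\end{proof}

Let $\phi(p):=p\sqrt{\ln(2/p)}$, with $\phi(0)=0$. This function is continuous and concave on $[0,1]$, since its derivative $\sqrt L-1/(2\sqrt L)$, where $L=\ln(2/p)$, decreases with $p$.

\begin{lemma}\label{lem:disagree}
Any two players $i,j$ satisfy $\Prob(\tau_i\ne\tau_j)\le\sqrt{32}\,\phi(p_{ij})$.
\end{lemma}

\begin{proof}
Write $x_s=x_s^i$, $y_s=x_s^j$ and $p=p_{ij}$, and put
\[
q_s:=\max(x_s^2,y_s^2),\qquad
w_s:=\prod_{t<s}(1-q_t),\qquad
c_s:=w_s\,(x_s+y_s)\operatorname{sign}(x_s^2-y_s^2).
\]
Condition on all variables other than the $U_t$. The probability that neither player stops before $s$ and exactly one stops at $s$ is then $w_s|x_s^2-y_s^2|=c_s(x_s-y_s)$. Since $c_s$ is $\mathcal G_s$-measurable, the first identity in~\eqref{eq:x} gives
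\begin{equation}\label{eq:W}
\Prob(\tau_i\ne\tau_j)=\sum_s\Ex\bigl[c_s(x_s-y_s)\bigr]=\Ex\bigl[(X_i-X_j)W\bigr],
\qquad\text{where } W:=\sum_s c_s\xi_s.
\end{equation}
This settles the case $p=0$, so assume $p>0$.

In every realization,
\[
\sum_s c_s^2\le4\sum_s w_sq_s=4\sum_s(w_s-w_{s+1})\le4.
\]
For real $\lambda$ we have $\Ex[e^{\lambda c_s\xi_s}\mid\mathcal G_s]=\cosh(\lambda c_s)\le e^{\lambda^2c_s^2/2}$. Conditioning successively on $\mathcal G_k,\dots,\mathcal G_1$ yields $\Ex\exp\bigl(\lambda W-\frac{\lambda^2}2\sum_sc_s^2\bigr)\le1$, and hence $\Ex e^{\lambda W}\le e^{2\lambda^2}$.

Let $A=\{X_i\ne X_j\}$. For $\lambda>0$, Jensen's inequality gives
\[
\exp\bigl(\lambda\,\Ex[\,|W|\mid A]\bigr)\le\frac{\Ex e^{\lambda|W|}}{p}\le\frac2p\,e^{2\lambda^2}.
\]
Choosing $\lambda^2=\frac12\ln(2/p)$, we obtain $\Ex[\,|W|\mid A]\le\sqrt{8\ln(2/p)}$. Since $|X_i-X_j|=2\cdot\mathbf 1_A$, the probability in~\eqref{eq:W} is at most $2p\sqrt{8\ln(2/p)}=\sqrt{32}\,\phi(p)$.
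\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In each realization, apply Lemma~\ref{lem:switch} with $a_i=\mathbf 1_{\{\tau_i=s\}}$ and sum over $s$. An edge $ij\in F$ contributes at least $\mathbf 1_{\{\tau_i<\infty\}}$ to the left-hand side, and an edge $ij\in E$ contributes at most $2\cdot\mathbf 1_{\{\tau_i\ne\tau_j\}}$ to the right-hand side. Taking expectations and using Lemmas~\ref{lem:stop} and~\ref{lem:disagree}, the concavity of $\phi$, and~\eqref{eq:cost}, we get
\[
\frac{|F|}3\le2\sqrt{32}\sum_{ij\in E}\phi(p_{ij})\le2\sqrt{32}\,|E|\,\phi\!\left(\tfrac12\mathtt C(G,\pi)\right).
\]
Let $\mathtt C(G,\pi)$ tend to $\varepsilon$. By~\eqref{eq:assignment},
\[
\Ilead(G,\mathfrak S)\le6\sqrt{32}\,\phi(\varepsilon/2)=3\sqrt{32}\,\varepsilon\sqrt{\ln(4/\varepsilon)},
\]
and $3\sqrt{32}=\sqrt{288}<17$.
\end{proof}

\end{document}
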